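\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,bottom=3cm,top=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\hh}{\hat{h}}
\newcommand{\ns}{{}^{\ast}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Rado conditions and genus]{On Rado conditions and the genus of a Diophantine equation}
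\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05D10; Secondary 11D25, 11G05, 11U10}
\keywords{Diophantine equation, partition regular, elliptic curve, multiplicative recurrence, nonstandard analysis}

\begin{abstract}
We give a global obstruction to partition regularity, which the Rado conditions of Barrett, Lupini, and Moreira do not detect. Suppose that a system of homogeneous equations defines a curve of genus one whose Jacobian has rank at most one. We prove that the system is partition regular only when it has constant solutions. Together with Faltings' theorem, this decides the partition regularity of all smooth ternary forms of degree at least three, except for cubics of rank at least two. For example, $x^3+6y^3=z^3$ is not partition regular, although it has infinitely many primitive solutions and satisfies the Rado conditions at all places simultaneously.

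We also obtain a necessary condition for equations $F(x,y)=G(z)$ of arbitrary degree. It shows that the configuration $\{x,y,F(x,y)\}$ with $x\neq y$ can be partition regular only if $F$ is affine in $x$, in $y$, or along the diagonal.
\end{abstract}

\maketitle

\section{Introduction}

A Diophantine equation is \emph{partition regular} if, whenever $\N$ is colored with finitely many colors, it has infinitely many solutions whose entries share a color. The first example, $x+y=z$, is due to Schur \cite{Schur}. Rado \cite{Rado} then determined all the partition regular linear systems. His theorem can be read as a local--global principle: a linear homogeneous system that is not partition regular is already defeated by coloring each integer according to its last nonzero digit in a suitable prime base.

Much of the work on nonlinear equations asks how far this principle extends. Necessary conditions were found by Lefmann \cite{Lefmann}, Di Nasso and Riggio \cite{DR}, and Di Nasso and Luperi Baglini \cite{DL}. Barrett, Lupini, and Moreira \cite{BLM} strengthened these to the \emph{minimal} and \emph{maximal Rado conditions}, which come from the $p$-adic places and from the real place, respectively. In the positive direction, Chow, Lindqvist, and Prendiville \cite{CLP} showed that Rado's criterion is sufficient for diagonal equations in many variables. Configurations of sums and products were treated by Moreira \cite{Moreira} and recently in \cite{OpenAI}. For quadratic forms in three variables there are results on monochromatic pairs by Frantzikinakis and Host \cite{FH} and by Frantzikinakis, Klurman, and Moreira \cite{FKM}, and results for two colors \cite{Leng}. Rado's criterion is conjectured to be sufficient for diagonal ternary quadratic forms; see \cite{Fsurvey}.

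A homogeneous equation in three variables defines a plane curve. If the genus is at least two, then Faltings' theorem leaves finitely many primitive solutions, and partition regularity is easy to decide. In genus one there may be infinitely many primitive solutions, and they may accumulate at a solution such as $(1:0:1)$ at every place. When this happens the Rado conditions give no information.

In this work we show that in genus one, and rank at most one, the local--global principle fails whenever it predicts anything: apart from constant solutions, no such equation is partition regular. The coloring that we construct is given by a completely multiplicative function, whose values are adjusted at infinitely many primes taken from the denominators of the rational points. We also prove a structure theorem for partition regular equations of the form $F(x,y)=G(z)$.

These results fall short of a characterization of partition regularity in three variables. They concern necessity only, so they say nothing about conics such as $x^2+y^2=z^2$ or $x^2+y^2=2z^2$. They also leave open the curves of genus one and rank at least two.

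Several ingredients are borrowed. Lemma \ref{Lemma:order} adapts Silverman's proof that elliptic divisibility sequences have primitive divisors \cite{Sil88}. Lemma \ref{Lemma:character} is modeled on the classical coloring of Cayley graphs of lacunary sets by characters; see \cite{Katznelson}. Colorings by the size of the logarithm go back to \cite{CGS,DR,GL}, and the nonstandard formalism is that of \cite{DL,BLM}.

There are four further sections. Section \ref{Section:main} fixes the terminology and states the results. Section \ref{Section:necessity} derives necessary conditions from indiscernibility. Section \ref{Section:characters} constructs the coloring for elliptic curves, and Section \ref{Section:applications} applies it to ternary forms.

\section{Main results\label{Section:main}}

We write $\N=\{1,2,\ldots\}$ and $\T=\R/\Z$. The distance from $\theta\in\T$ to $0$ is $\|\theta\|$, and $v_p$ is the $p$-adic valuation. By a \emph{curve} we mean a geometrically irreducible projective curve $C\subseteq\PP^{n-1}$ defined over $\Q$. Its normalization is denoted by $\tilde C$, and its genus is the genus of $\tilde C$. If the genus is one, the \emph{rank} of $C$ is the rank of the group of rational points of the Jacobian of $\tilde C$.

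\begin{definition}
A \emph{solution} of a curve $C$ is a tuple $(a_1,\ldots,a_n)\in\N^n$ with $(a_1:\cdots:a_n)\in C$. We say that $C$ is:
\begin{itemize}
\item \emph{partition regular} if every finite coloring of $\N$ admits infinitely many monochromatic solutions;
\item \emph{nontrivially partition regular} if every finite coloring of $\N$ admits a monochromatic solution that is not constant.
\end{itemize}
\end{definition}

The first notion is the one used in \cite{BLM}. It holds trivially when $\mathbf{1}=(1:\cdots:1)$ lies on $C$. When $\mathbf{1}\notin C$ the two notions agree, because finitely many integers can always be given colors of their own.

\begin{theorem}\label{Theorem:main}
Let $C$ be a curve of positive genus. If the genus is one, assume that the rank is at most one. Then the following assertions are equivalent:
\begin{enumerate}
\item $C$ is partition regular;
\item $\mathbf{1}\in C$.
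\end{enumerate}
\end{theorem}

\begin{corollary}\label{Corollary:smooth}
Let $P\in\Z[x,y,z]$ be a smooth form of degree at least $4$, or a smooth cubic form of rank at most one. Then $P=0$ is partition regular if and only if the coefficients of $P$ add up to zero.
\end{corollary}

Theorem \ref{Theorem:main} is deduced from two statements. The first one holds in every rank. A \emph{Rado point} of $\PP^{n-1}$ is a point whose homogeneous coordinates can all be chosen in $\{0,1\}$.

\begin{theorem}\label{Theorem:branch}
If a curve $C$ of genus one is nontrivially partition regular, then some point of $\tilde C(\Q)$ lies over a Rado point.
\end{theorem}

Suppose that $C$ has genus one and $\tilde C(\Q)\neq\varnothing$. Choosing a rational origin makes $\tilde C$ an elliptic curve $E$. A point of $E(\overline{\Q})$ is a \emph{division point} if one of its positive multiples lies in $E(\Q)$. This does not depend on the choice of the origin, and all rational points are division points.

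\begin{theorem}\label{Theorem:division}
Let $C$ be a curve of genus one and rank at most one, with $\tilde C(\Q)\neq\varnothing$. If one of the coordinates vanishes at a division point of $\tilde C$, then $C$ is not nontrivially partition regular.
\end{theorem}

Here $\mathbf{1}$ is allowed to lie on $C$. For diagonal equations we obtain the following.

\begin{corollary}\label{Corollary:diagonal}
Fix $a,b,c\in\N$ and $d\geq3$. If $d=3$, assume that $X^3+Y^3=abc\,Z^3$ has rank at most one. Then there is a finite coloring of $\N$ for which all the monochromatic solutions of $ax^d+by^d=cz^d$ are constant.
\end{corollary}

Thus Rado's criterion, which is conjectured to be sufficient for $d=2$, is not sufficient for $d=3$, even when there are infinitely many primitive solutions. Proposition \ref{Proposition:local} below shows that this failure cannot be seen through characters at finitely many places.

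Our last result concerns equations that need not be homogeneous. For $F\in\Q[x,y]$, the \emph{diagonal degree} of $F$ is the degree of $F(x,x+h)$ in the variable $x$.

\begin{theorem}\label{Theorem:graph}
Let $F\in\Q[x,y]$ be nonzero, and let $G\in\Q[z]$ have degree $m\geq1$. Suppose that every finite coloring of $\N$ admits a monochromatic solution of $F(x,y)=G(z)$ with $x\neq y$. Then the degree of $F$ in $x$, the degree of $F$ in $y$, or the diagonal degree of $F$ is at most $m$.
\end{theorem}

For $G(z)=z$ this says that $F$ has one of the forms
\[
a(x)\,y+b(x),\qquad a(y)\,x+b(y),\qquad a(y-x)\,x+b(y-x),
\]
where $a,b$ are polynomials in one variable. All three forms occur, for instance in the partition regular equations $z=xy+x$, $z=xy+y$, and $z=x^2-y^2$; see \cite{DL,Moreira}.

The following questions remain.

\begin{problem}
Does Theorem \ref{Theorem:main} hold for curves of genus one and arbitrary rank? Can the hypothesis on division points be removed from Theorem \ref{Theorem:division}?
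\end{problem}

As in \cite{DL,BLM}, we work in a $\mathfrak{c}^{+}$-saturated nonstandard extension. Two numbers $\xi,\eta\in\ns\N$ are \emph{indiscernible}, in symbols $\xi\sim\eta$, if they have the same color for every finite coloring of $\N$. By saturation and transfer, a set $V\subseteq\N^n$ contains a monochromatic tuple for every finite coloring if and only if $\ns V$ contains a tuple of indiscernible numbers; compare \cite[Proposition 3.2]{DL}. If $\xi\sim\eta$ and $\xi\neq\eta$, then $\xi$, $\eta$, and $|\xi-\eta|$ are all infinite. We write $\approx$ for infinitesimal closeness and $\st$ for the standard part.

\section{Necessary conditions from indiscernibility\label{Section:necessity}}

\begin{lemma}\label{Lemma:indiscernible}
Suppose that $\xi\sim\eta$ are infinite. Then:
\begin{enumerate}
\item $f(\xi)\approx f(\eta)$ for every map $f$ from $\N$ to a compact metric space;
\item each of the real numbers $\eta/\xi$ and $\log\eta/\log\xi$ is infinite, infinitesimal, or infinitely close to $1$;
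\item for every prime $p\in\N$, either $|v_p(\eta/\xi)|$ is infinite or $\eta/\xi\approx1$ in $\Q_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Partition the space into finitely many sets of small diameter, and color $n$ by the set that contains $f(n)$.

(2) Suppose that $\log(\eta/\xi)$ is finite, with standard part $s\neq0$. Then $f(n)=(\log n)/(2s)\bmod1$ contradicts (1). For the second ratio, argue in the same way with $\log\log(n+2)$ in place of $\log n$.

(3) By (1), the integer $v_p(\eta/\xi)$ is divisible by every element of $\N$. If it is finite, it is therefore $0$. In that case apply (1) to the map $n\mapsto np^{-v_p(n)}\in\Z_p^{\times}$.
\end{proof}

\begin{lemma}\label{Lemma:witness}
Suppose that a curve $C$ is nontrivially partition regular. Then there are infinite indiscernible $\xi_1,\ldots,\xi_n\in\ns\N$ and a nonstandard point $P\in\ns\tilde C(\Q)$ lying over $(\xi_1:\cdots:\xi_n)$. In particular, $\tilde C(\Q)$ is infinite.
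\end{lemma}

\begin{proof}
Let $(\xi_1,\ldots,\xi_n)$ be a nonconstant solution with indiscernible entries. The entries are infinite. If $(\xi_1:\cdots:\xi_n)$ were standard, every ratio $\xi_i/\xi_j$ would be a standard positive rational number, and hence equal to $1$ by Lemma \ref{Lemma:indiscernible}(2). So the point is nonstandard. As $C$ has finitely many singular points, it is a smooth point, and it lifts to $\ns\tilde C(\Q)$.
\end{proof}

Lemma \ref{Lemma:indiscernible}(3) provides a branch through a Rado point over each $\Q_p$, and this branch may depend on $p$. To obtain a rational branch we use the following case of a theorem of Stoll \cite[Theorem 3.11]{Stoll}.

\begin{theorem}[Stoll]\label{Theorem:Stoll}
Let $E$ be an elliptic curve over $\Q$, and let $Z\subseteq E$ be a finite subscheme defined over $\Q$. If a point of $\prod_pZ(\Q_p)$ belongs to the closure of $E(\Q)$ in $\prod_pE(\Q_p)$, then it comes from a point of $Z(\Q)$.
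\end{theorem}

\begin{proof}[Proof of Theorem \ref{Theorem:branch}]
Take $\xi_1,\ldots,\xi_n$ and $P$ as in Lemma \ref{Lemma:witness}. Since $\tilde C(\Q)\neq\varnothing$, we may regard $\tilde C$ as an elliptic curve $E$. Let $Z\subseteq E$ be the preimage of the finite set of Rado points.

Fix a prime $p\in\N$. As $E(\Q_p)$ is compact, $P$ has a standard part $P_p\in E(\Q_p)$. Choose $j$ such that $v_p(\xi_j)$ is least. By Lemma \ref{Lemma:indiscernible}(3), each $\xi_i/\xi_j$ is $p$-adically infinitely close to $0$ or to $1$. Hence $P_p\in Z(\Q_p)$.

Given neighborhoods $U_p$ of $P_p$ for finitely many primes $p$, the point $P$ lies in all the sets $\ns U_p$. By transfer, some point of $E(\Q)$ lies in all the $U_p$. Thus $(P_p)_p$ is in the closure of $E(\Q)$, and Theorem \ref{Theorem:Stoll} shows that $Z(\Q)\neq\varnothing$.
\end{proof}

We now turn to Theorem \ref{Theorem:graph}. The main point is to rule out cancellation among the largest monomials of $F(x,x+h)$. This is done with colorings by the fractional part of a fractional power.

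\begin{proof}[Proof of Theorem \ref{Theorem:graph}]
There are infinite indiscernible $\xi,\eta,\zeta$ with $F(\xi,\eta)=G(\zeta)$ and $\xi\neq\eta$. The statement is symmetric in $x$ and $y$, so we may assume that $\xi<\eta$. For a nonzero hyperreal $u$, set
\[
\ord u=\st\frac{\log|u|}{\log\eta}\in[-\infty,\infty].
\]
When finite, orders add under multiplication. If one term of a finite sum has larger order than all the others, then the sum has the order of that term.

We have $m\ord\zeta=\ord G(\zeta)\leq\deg F$. By Lemma \ref{Lemma:indiscernible}(2), both $\ord\zeta$ and $\ord\xi$ therefore lie in $\{0,1\}$. In particular,
\begin{equation}\label{Equation:order}
\ord F(\xi,\eta)\leq m.
\end{equation}

Suppose first that $\ord\xi=0$. Every nonzero polynomial in $\xi$ has order $0$, so $\ord F(\xi,\eta)$ is the degree of $F$ in $y$. By \eqref{Equation:order}, this degree is at most $m$.

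Suppose now that $\ord\xi=1$. Write $F(x,x+h)=\sum c_{ij}x^ih^j$, and set $\kappa=\eta-\xi$ and $\theta=\ord\kappa\in[0,1]$. If $\theta=0$ then, as $\kappa$ is infinite, the same argument shows that $\ord F(\xi,\eta)$ is the diagonal degree of $F$, and we are done.

Assume that $\theta>0$, and set $\rho=\kappa/\xi^{\theta}$, so that $\ord\rho=0$. We claim that $\rho$ is infinite or infinitesimal. For $\theta=1$ we have $\rho=\eta/\xi-1$, and the claim follows from Lemma \ref{Lemma:indiscernible}(2). For $\theta<1$, suppose that $\rho$ is finite with standard part $r>0$. Since $\kappa/\xi$ is infinitesimal, the mean value theorem gives
\[
\eta^{1-\theta}-\xi^{1-\theta}\approx(1-\theta)r.
\]
The function $f(n)=n^{1-\theta}/(2(1-\theta)r)\bmod1$ then contradicts Lemma \ref{Lemma:indiscernible}(1). This proves the claim.

Let $\delta$ be the largest value of $i+\theta j$ with $c_{ij}\neq0$. The terms with $i+\theta j=\delta$ add up to $\xi^{\delta}g(\rho)$, where $g$ is a nonzero real polynomial. By the claim, one monomial of $g(\rho)$ is infinitely larger than the others, so $\ord g(\rho)=0$. The remaining terms have order less than $\delta$. Hence $\ord F(\xi,\eta)=\delta$. Since $\delta$ is at least the diagonal degree of $F$, the conclusion follows from \eqref{Equation:order}.
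\end{proof}

\begin{example}
Consider $z=(x-y)(xy+1)$. Its solutions have $x\neq y$, and the three degrees in Theorem \ref{Theorem:graph} all equal $2$. So it is not partition regular. On the other hand, it satisfies the maximal Rado condition of \cite{BLM} through the terms $x^2y-xy^2$, and the minimal one through the terms $x-y$. Its restriction to the diagonal is the linear equation $w=0$, and it has infinitely many solutions. Hence the sufficiency conjecture of \cite{BLM} needs a further hypothesis.
\end{example}

\section{Multiplicative characters along elliptic curves\label{Section:characters}}

We begin with a criterion for a set of rational numbers to be avoided by a multiplicative character.

\begin{lemma}\label{Lemma:character}
Let $S\subseteq\Q_{>0}$ and $D\in\N$. Suppose that for every nonempty finite $S'\subseteq S$ there is a prime $p$ such that
\[
1\leq\left|\{s\in S':v_p(s)\neq0\}\right|\leq D.
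\]
Then there is a homomorphism $f:\Q_{>0}\to\T$ with $\|f(s)\|\geq1/(3D)$ for all $s\in S$.
\end{lemma}

\begin{proof}
The homomorphisms $\Q_{>0}\to\T$ form a compact group, and the required conditions are closed. We may thus assume that $S$ is finite, and we argue by induction on $|S|$.

If $S$ is nonempty, choose $p$ as in the hypothesis and set $S_p=\{s\in S:v_p(s)\neq0\}$. Let $f_0$ be a homomorphism that works for $S\setminus S_p$. For $\theta\in\T$, the homomorphism $f_\theta=f_0+\theta v_p$ agrees with $f_0$ on $S\setminus S_p$. For each $s\in S_p$, the set of $\theta$ with $\|f_\theta(s)\|<1/(3D)$ has measure $2/(3D)$. These sets cannot cover $\T$, because there are at most $D$ of them.
\end{proof}

Let $E$ be an elliptic curve over a number field $K$, given by a Weierstrass equation with coordinate function $X$ and origin $O$. Let $h(Q)$ be the absolute logarithmic height of $X(Q)$. We normalize the canonical height $\hh$ so that $\hh=h+O(1)$; then $\sqrt{\hh}$ is a seminorm on $E(K)$. Fix a finite set $\Sigma$ of primes of $K$ that contains the primes above $2$, the ramified primes, and the primes at which the equation is not integral with good reduction. For $Q\in E(K)\setminus\{O\}$, put
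\[
d(Q)=\frac1{[K:\Q]}\sum_{\p\notin\Sigma}\max\{0,-v_\p(X(Q))\}\log N\p.
\]
Clearly $d(Q)\leq h(Q)$. We use two classical facts.
\begin{itemize}
\item Siegel's theorem \cite[Theorem IX.3.1]{AEC} implies that $d(Q)/\hh(Q)\to1$ as $\hh(Q)\to\infty$.
\item For $\p\notin\Sigma$, a point $Q\neq O$ reduces to $O$ modulo $\p$ exactly when $v_\p(X(Q))<0$. The kernel of reduction is torsion-free, and for $Q\neq O$ in this kernel and $m\in\N$,
\begin{equation}\label{Equation:formal}
v_\p(X(mQ))=v_\p(X(Q))-2v_\p(m);
\end{equation}
see \cite[Theorem IV.6.4 and Proposition VII.2.2]{AEC}.
\end{itemize}

Let $\Delta\subseteq E(K)$ be a subgroup of rank one. For $\p\notin\Sigma$, let $\Delta_\p$ be the group of points of $\Delta$ that reduce to $O$ modulo $\p$. It is torsion-free and of finite index in $\Delta$, so it is infinite cyclic.

\begin{lemma}\label{Lemma:order}
Let $k$ be twice the order of the torsion subgroup of $\Delta$. For every $Q\in\Delta$ of sufficiently large height there is a prime $\p\notin\Sigma$ such that $Q=mQ'$, where $Q'$ generates $\Delta_\p$ and $1\leq m\leq k$.
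\end{lemma}

\begin{proof}
Suppose that $Q$ has infinite order and that no such prime exists. To each prime $\p$ contributing to $d(Q)$ we attach the pair $(m,Q')$ such that $Q=mQ'$, the point $Q'$ generates $\Delta_\p$, and $m\geq1$. By assumption $m>k$. By \eqref{Equation:formal}, the primes attached to a given pair contribute at most
\[
d(Q')+2\log m\leq\frac{\hh(Q)}{m^2}+2\log m+O(1)
\]
to $d(Q)$.

For each $m$ there are at most $k/2$ points $Q'\in\Delta$ with $mQ'=Q$. Moreover $m=O(\hh(Q)^{1/2})$, since $\hh$ is bounded away from zero on the points of $\Delta$ of infinite order. Using $\sum_{m>k}m^{-2}<1/k$, we obtain
\[
d(Q)\leq\tfrac12\hh(Q)+O\big(\hh(Q)^{1/2}\log(2+\hh(Q))\big).
\]
When $\hh(Q)$ is large, this contradicts Siegel's theorem.
\end{proof}

\begin{theorem}\label{Theorem:recurrence}
Let $E$ be an elliptic curve over $\Q$ of rank at most one. Let $R\in\Q(E)^{\times}$ have a zero or a pole at a division point. Then there exist $\varepsilon>0$ and a homomorphism $f:\Q_{>0}\to\T$ such that $\|f(R(P))\|\geq\varepsilon$ whenever $P\in E(\Q)$ and $R(P)\in\Q_{>0}\setminus\{1\}$.
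\end{theorem}

\begin{proof}
Let $S$ be the set of values of $R$ on $E(\Q)$ that lie in $\Q_{>0}\setminus\{1\}$. We verify the hypothesis of Lemma \ref{Lemma:character}. This is trivial when $S$ is finite, so assume that the rank is one.

Let $\mathcal B$ be the set of zeros and poles of $R$, let $A\in\mathcal B$ be a division point, and let $K$ be a number field over which all the points of $\mathcal B$ are defined. The group $\Delta=E(\Q)+\Z A$ has rank one.

Enlarge $\Sigma$ so that, for $\p\notin\Sigma$, the points of $\mathcal B$ remain distinct modulo $\p$, and the divisor of $R$ on the smooth model of $E$ at $\p$ has no vertical component. Both conditions fail for only finitely many primes. Then, for $P\in E(\Q)\setminus\mathcal B$ and for $\p\notin\Sigma$ above the rational prime $p$,
\begin{equation}\label{Equation:divides}
v_p(R(P))\neq0\quad\Longleftrightarrow\quad P\equiv B\pmod\p\ \text{ for some }B\in\mathcal B.
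\end{equation}

Take $k$ as in Lemma \ref{Lemma:order}, and $H$ such that the lemma applies to every $Q\in\Delta$ with $\hh(Q)>H$. Let $D_0$ be the number of points of $\Delta$ with $\hh\leq H$. We show that
\[
D=\max\{D_0,\,(2k+1)|\mathcal B|\}
\]
has the required property.

Let $S'\subseteq S$ be finite and nonempty. For each $s\in S'$ choose $P_s\in E(\Q)$ with $R(P_s)=s$. Among the points $P_s-A$, let $Q$ be one of largest canonical height. If $\hh(Q)\leq H$, then $|S'|\leq D_0$, and any prime occurring in an element of $S'$ will do.

Otherwise, apply Lemma \ref{Lemma:order} to $Q$ to get $\p$ and $Q'$, and let $p$ be the prime below $\p$. Since $Q\equiv O\pmod\p$, it follows from \eqref{Equation:divides} that $v_p(s)\neq0$ for at least one $s\in S'$.

Now fix $B\in\mathcal B$. If $P_s$ and $P_{s'}$ are both congruent to $B$ modulo $\p$, then $P_s-P_{s'}=jQ'$ for some $j\in\Z$, and
\[
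|j|\,\hh(Q')^{1/2}\leq\hh(P_s-A)^{1/2}+\hh(P_{s'}-A)^{1/2}\leq2\hh(Q)^{1/2}\leq2k\,\hh(Q')^{1/2}.
\]
Hence at most $2k+1$ of the points $P_s$ are congruent to $B$. By \eqref{Equation:divides}, at most $(2k+1)|\mathcal B|$ elements $s\in S'$ satisfy $v_p(s)\neq0$.
\end{proof}

\section{Applications\label{Section:applications}}

\begin{proof}[Proof of Theorem \ref{Theorem:division}]
Suppose that $C$ is nontrivially partition regular, and take $\xi_1,\ldots,\xi_n$ and $P$ as in Lemma \ref{Lemma:witness}. No coordinate vanishes identically on $C$. Let $A$ be a division point at which $x_i$ vanishes, and choose $j$ such that $x_j$ does not vanish at $A$. Then $R=x_i/x_j$ is a nonconstant function on $\tilde C$ with a zero at $A$. Let $f$ and $\varepsilon$ be given by Theorem \ref{Theorem:recurrence}.

The equation $R=1$ has finitely many solutions on $\tilde C$, and $P$ is nonstandard. Thus $R(P)=\xi_i/\xi_j$ is positive and different from $1$. By transfer, $\|f(\xi_i)-f(\xi_j)\|\geq\varepsilon$. This contradicts Lemma \ref{Lemma:indiscernible}(1).
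\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem:main}]
If $\mathbf{1}\in C$, then every constant tuple is a solution. Conversely, suppose that $C$ is partition regular and $\mathbf{1}\notin C$, so that $C$ is nontrivially partition regular. By Lemma \ref{Lemma:witness}, $\tilde C(\Q)$ is infinite. Faltings' theorem \cite{Faltings} states that a curve of genus at least two has finitely many rational points, so the genus is one.

By Theorem \ref{Theorem:branch}, a rational point of $\tilde C$ lies over a Rado point. This Rado point is not $\mathbf{1}$, so one of its coordinates vanishes. Theorem \ref{Theorem:division} now gives a contradiction.
\end{proof}

Corollary \ref{Corollary:smooth} follows, since a smooth plane curve of degree $d$ is geometrically irreducible of genus $(d-1)(d-2)/2$.

\begin{proof}[Proof of Corollary \ref{Corollary:diagonal}]
By Lemma \ref{Lemma:witness} and Faltings' theorem, we may assume that $d=3$ and that the curve has a rational point $O$, which we take as the origin. Its Jacobian is $X^3+Y^3=abc\,Z^3$; see \cite{Selmer}. Let $A$ be a point of the curve with $x=0$. Then $A$ is a flex, so the divisor $3(A)$ is cut out by a line. The tangent at $O$ cuts out $2(O)+(O')$, where $O'$ is rational. Therefore $3A=O'$ in the group law, and $A$ is a division point. Theorem \ref{Theorem:division} applies.
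\end{proof}

Finally, we check that the obstruction is global. For a finite set $\Pi$ of primes, embed $\Q_{>0}$ diagonally in
\[
G_\Pi=\R_{>0}\times\prod_{p\in\Pi}\Q_p^{\times}.
\]
Continuous characters of $G_\Pi$ record the leading digits of an integer, its last nonzero digits, and the residues of its valuations. These are the data behind Rado's coloring.

\begin{proposition}\label{Proposition:local}
Fix $c\in\N$ such that $x^3+cy^3=z^3$ has positive rank. For every finite set $\Pi$ of primes, every continuous homomorphism $\chi:G_\Pi\to\T^{\ell}$, and every neighborhood $U$ of $0$ in $\T^{\ell}$, there is a solution $(x,y,z)\in\N^3$ with $\chi(x),\chi(y),\chi(z)\in U$.
\end{proposition}

\begin{proof}
Regard the curve as an elliptic curve $E$ with origin $O=(1:0:1)$. A neighborhood of $O$ in $E(\Q_p)$ is a subgroup isomorphic to $\Z_p$, and the identity component of $E(\R)$ is isomorphic to $\T$. A suitable multiple of a rational point of infinite order lies in these subgroups, for $\R$ and for all $p\in\Pi$. Its coordinates are an irrational $\alpha\in\T$ and nonzero elements $u_p\in\Z_p$. By the Chinese remainder theorem and Kronecker's theorem, its multiples are dense in $\T\times\prod_{p\in\Pi}u_p\Z_p$. So the closure of $E(\Q)$ in $E(\R)\times\prod_{p\in\Pi}E(\Q_p)$ contains a neighborhood of $O$.

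Let $\tau=(1/2,(p)_{p\in\Pi})\in G_\Pi$. There are arbitrarily large $m\in\N$ for which $\chi(\tau^m)$ is as close to $0$ as we wish. The function $y/x$ is a local parameter at $O$, and $z/x$ equals $1$ at $O$. Hence, for large $m$, there are local points near $O$ at which $y/x=\tau^m$ and $z/x$ is close to $1$. Approximating them by a rational point, we obtain a solution $(x,y,z)\in\N^3$ for which $\chi(y/x)$ and $\chi(z/x)$ are close to $0$. To conclude, choose $j\in\N$ with $\chi(x^j)$ close to $0$, and multiply the solution by $x^{j-1}$.
\end{proof}

\begin{example}
The curve $x^3+6y^3=z^3$ has rank one \cite{Selmer}. One of its infinitely many primitive solutions is
\[
1805723^3+6\cdot960540^3=2237723^3.
\]
It satisfies the minimal and the maximal Rado conditions of \cite{BLM}, both through the terms $x^3-z^3$. By Proposition \ref{Proposition:local}, no finite family of local characters obstructs its partition regularity. Nevertheless, by Theorem \ref{Theorem:main}, it is not partition regular.
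\end{example}

\end{document}
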